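# Superconvergent and asymptotically exact Hessian recovery for the adaptive $C^0$ interior penalty method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Hessian recovery for the $C^0$ interior penalty (C0IP) method whose superconvergence requires neither mesh structure nor smoothness at the corners. It fits polynomials of degree $r$ to the discrete solution on patches chosen by a goodness-of-fit test. Consider elements of degree $k<r$ on any Lipschitz polygon, and the standard adaptive algorithm with maximum marking. We prove that the resulting a posteriori error estimator is asymptotically exact for every load in $H^{\max\{k-3,0\}}$, unless the solution is itself a polynomial of degree $k$. For quadratic and cubic elements this covers every nonzero $L^2$ load. For smooth loads and $N=h^{-2}$ elements, the recovered Hessian converges with order $h^{k-k/r}$ on the whole domain, whereas the discrete Hessian cannot exceed order $h^{k-1}$. Corresponding results hold for gradient recovery for the Poisson equation.

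## 1. Introduction

The biharmonic equation models thin plates and slow plane flows. Its conforming discretization needs $C^1$ elements. The C0IP method [15, 9] avoids them by using Lagrange elements of degree $k\ge2$ and penalizing the jumps of the normal derivative. On a polygon the solution is singular at the corners, so the method is combined with adaptive refinement, usually driven by residual estimators [8, 7].

Residual estimators determine the error only up to constants. Recovery estimators, which go back to Zienkiewicz and Zhu [33], compare a derivative of the discrete solution with a postprocessed derivative. If the latter superconverges, the ratio of estimator to error tends to one. The proofs for the polynomial preserving recovery [32] and its Hessian version [18] require translation invariant or mildly structured meshes [31, 17].

Cai, Guo and Zhang [10] brought this theory to the C0IP method. They proved interior superconvergence of order $h^k$ on translation invariant meshes, up to a negative norm of the error. They also observed asymptotic exactness in an adaptive computation on an L-shaped domain. Their theorems do not cover that computation: the meshes are graded, the solution is singular, and the estimator extends to the boundary.

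The same gap exists for the Poisson equation. Wu and Zhang [30] asked whether recovery superconverges on adaptive meshes, and proved that it does under mesh conditions which they checked by experiment. Mesh structure can be traded for large patches [19, 28, 11] or for smoothing steps [4, 22]. Those results concern smooth solutions and mostly quasi-uniform meshes. We know of no published proof that a recovery estimator is asymptotically exact along a standard adaptive algorithm. Our goal is to give one, for a recovery that treats the discretization error as noise and chooses its own patches.

The paper makes four contributions. First, we show that on any shape regular mesh the gradient of the error is bounded in BMO by the largest residual indicator, without a logarithmic factor (Theorem 4.2). This identifies the noise level. Second, we prove that on any such mesh the recovered Hessian satisfies the error bound of adaptive approximation of degree $r$, with that indicator as tolerance (Theorem 5.1).

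Third, we obtain our main result, Theorem 5.6. Along the adaptive algorithm with maximum marking, the estimator is asymptotically exact under minimal assumptions on the load. For smooth loads the order approaches $h^k$ as $r$ grows, now globally and on nonconvex domains. The estimator is then also exact on each single element away from the corners, wherever $D^{k+1}u\ne0$. Fourth, we carry asymptotic exactness and the global rates over to the Poisson equation (Theorem 6.1).

Several ideas are borrowed. Thresholding against bounded noise is due to Donoho [14], and selecting a window by comparing fits is Lepski's principle [20]. Tree thresholding is studied in [6]. The duality argument follows Nochetto's pointwise estimates [24]. The local analysis uses the cutoff technique of [23, 12], Gudi's medius analysis [16] and Widman's hole filling [29]. Maximum marking goes back to [3]. Its optimality in the energy norm for the Poisson equation is treated in [13, 21]; here we need instead the decay of the largest indicator.

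Our recovery is nonlinear and differs from the fixed-stencil operator of [10]. Its threshold contains a constant which, like the penalty parameter, must be large enough. The adaptive theorem does not cover unmodified Dörfler marking, for which we give a criterion that can be checked during the computation.

Section 2 recalls the method and Section 3 defines the recovery. Section 4 contains the local estimates, Section 5 the superconvergence results, and Section 6 the Poisson case. Results on the continuous problem are proved in the appendix.

We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for a two-sided bound. Constants may depend on the domain, the shape regularity, the initial triangulation, the degrees $k$ and $r$, and the penalty parameter and coercivity constant.

## 2. The C0IP method on polygonal domains

### 2.1. Model problem

Let $\Omega\subset\mathbb R^2$ be a bounded connected polygon with Lipschitz boundary. Let $\mathcal V$ be its set of corners and $\rho(x)=\operatorname{dist}(x,\mathcal V)$. We denote by $\|\cdot\|_A$ the $L^2(A)$ norm, by $B(x,R)$ an open disc, and by $\mathbb P_j$ the polynomials of degree at most $j$. Functions in $H_0^1(\Omega)$ are extended by zero. Given $f\in L^2(\Omega)$, let $u\in H_0^2(\Omega)$ solve
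$$(D^2u,D^2v)=(f,v)\qquad\forall v\in H_0^2(\Omega).\tag{2.1}$$

Fix $k\ge2$. For a triangle $K\subset\overline\Omega$ put $h_K=|K|^{1/2}$ and
$$E_j(K)=\inf_{p\in\mathbb P_j}\|D^2(u-p)\|_K,\qquad \operatorname{osc}_K=h_K^2\inf_{p\in\mathbb P_k}\|f-p\|_K,\qquad \sigma_K^2=E_k(K)^2+\operatorname{osc}_K^2 .$$
If the triangles $K_i\subset K$ do not overlap, then $\sum_i\sigma_{K_i}^2\le\sigma_K^2$.

### 2.2. Discretization and residual indicators

Let $\mathcal T_h$ be a conforming shape regular triangulation of $\Omega$, with arbitrary grading. Let $\omega_T$ be the union of the elements touching $T$. For a set $A$, let $\mathcal T_h(A)$ be the elements meeting $A$, and put $\sigma_h(A)^2=\sum_{T\in\mathcal T_h(A)}\sigma_T^2$.

Since $\Omega$ is Lipschitz, $\operatorname{dist}(T',\Omega\setminus\omega_{T'})\gtrsim h_{T'}$. Hence
$$h_{T'}\lesssim h_T+\operatorname{dist}(T,T')\qquad\forall T,T'\in\mathcal T_h.\tag{2.2}$$

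Let $S_h$ be the Lagrange space of degree $k$, let $S_h^0=S_h\cap H_0^1(\Omega)$, and let $I_h$ be the nodal interpolant. On an interior edge $F$ with normal $n$ pointing from $T_-$ to $T_+$, set $[v]=v_+-v_-$ and $\{v\}=(v_++v_-)/2$. On a boundary edge, $n$ points outward, $[v]=-v$ and $\{v\}=v$. With $D_h^2$ the elementwise Hessian, define
$$B_h(v,w)=(D_h^2v,D_h^2w)+\sum_F\int_F\Big(\{\partial_n^2v\}[\partial_nw]+[\partial_nv]\{\partial_n^2w\}+\frac{\gamma}{|F|}[\partial_nv][\partial_nw]\Big),$$
$$\|v\|_{h,T}^2=\|D_h^2v\|_{\omega_T}^2+\sum_{F\subset\partial T}|F|^{-1}\|[\partial_nv]\|_F^2,\qquad \|v\|_h^2=\sum_T\|v\|_{h,T}^2 .$$
We assume only that $\gamma$ gives uniform coercivity, $\|v\|_h^2\lesssim B_h(v,v)$ on $S_h^0$. The C0IP solution $u_h\in S_h^0$ satisfies $B_h(u_h,v)=(f,v)$ for all $v\in S_h^0$. We write $e=u-u_h$.

For $v\in S_h^0$ the residual indicator is
$$\eta_T(v)^2=h_T^4\|f-\Delta^2v\|_T^2+\sum_{F\subset\partial T}|F|^{-1}\|[\partial_nv]\|_F^2+\sum_{F\subset\partial T,\ F\not\subset\partial\Omega}\big(|F|\,\|[\partial_n^2v]\|_F^2+|F|^3\|[\partial_n\Delta v]\|_F^2\big).$$
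Put $\eta_T=\eta_T(u_h)$ and
$$t_h=\max_{T\in\mathcal T_h}\eta_T .$$
Reliability and local efficiency are known; see [8] for $k=2$ and [7, 16] for general $k$:
$$\|e\|_h^2\lesssim\sum_T\eta_T^2,\qquad \eta_T(v)\lesssim\|u-v\|_{h,T}+\sum_{T'\subset\omega_T}\operatorname{osc}_{T'}\quad\forall v\in S_h^0.\tag{2.3}$$
The Bramble–Hilbert lemma and the trace inequality give
$$h_T^{-1}\|\nabla(u-I_hu)\|_T+\|u-I_hu\|_{h,T}\lesssim\sum_{T'\subset\omega_T}E_k(T').\tag{2.4}$$

**Lemma 2.1.** *Let $\zeta\in C(\overline\Omega)$ vanish on $\partial\Omega$ and belong to $W^{3,1}(T)$ for each $T$. Put $\|\zeta\|_{*,T}=h_T^{-2}\|\zeta\|_T+\|D^3\zeta\|_{L^1(T)}$. Then*
$$|(f,\zeta)-B_h(v,\zeta)|\lesssim\sum_T\eta_T(v)\|\zeta\|_{*,T}\qquad\forall v\in S_h^0 .$$

*Proof.* Let $\partial_{\mathbf t}$ be the tangential derivative. Elementwise integration by parts gives
$$\begin{aligned}B_h(v,\zeta)={}&\sum_T(\Delta^2v,\zeta)_T+\sum_{F\not\subset\partial\Omega}\int_F\big([\partial_n\Delta v]\zeta-[\partial_n^2v]\{\partial_n\zeta\}-\partial_{\mathbf t}[\partial_nv]\,\partial_{\mathbf t}\zeta\big)\\&+\sum_F\int_F[\partial_nv]\Big(\{\partial_n^2\zeta\}+\frac{\gamma}{|F|}[\partial_n\zeta]\Big).\end{aligned}$$
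On $F\subset\partial T$, inverse estimates bound the maximum norm of the factor multiplying $D^j\zeta$ by $Ch_T^{j-2}\eta_T(v)$, for $j=0,1,2$. The scaled trace inequality in $W^{3,1}(T)$ gives $h_T^{j-2}\|D^j\zeta\|_{L^1(\partial T)}\lesssim\|\zeta\|_{*,T}$. The volume term is bounded by the Cauchy–Schwarz inequality. ∎

## 3. Hessian recovery on self-selected patches

Fix a conforming triangulation $\mathcal T_0$ of $\Omega$, labeled for newest vertex bisection with the matching condition of [5, 25]. Let $\mathbb K$ be the forest of all triangles obtained from $\mathcal T_0$ by repeated bisection. These triangles are uniformly shape regular and are our candidate patches. For now, $\mathcal T_h$ need not be related to $\mathcal T_0$.

Fix a degree $r>k$ and a threshold $\beta>0$. The recovery has three steps.

1. For $K\in\mathbb K$, let $\Pi_K$ be the $L^2(K)$ projection onto $\mathbb P_r$. Measure the misfit by $d_K(v)=h_K^{-2}\|v-\Pi_Kv\|_K$.
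2. Call $K$ *accepted* if $d_{K'}(u_h)\le\beta$ for all $K'\in\mathbb K$ with $K'\subseteq K$. Let $\mathcal P$ be the set of maximal accepted triangles.
3. Define
$$(H_h^\beta u_h)|_K=D^2\Pi_Ku_h,\qquad K\in\mathcal P.\tag{3.1}$$

As in [32, 18], we differentiate a least-squares fit of $u_h$, but the size of the patch is read off from $u_h$. We shall take $\beta$ proportional to $t_h$. The equation and the load enter the recovery only through this number.

**Remark 3.1.** Suppose $\mathcal T_h$ is a bisection refinement of $\mathcal T_0$ with $N$ elements. Then $d_K(u_h)=0$ for $K\subseteq T\in\mathcal T_h$, so every patch is a union of elements. If $K$ has children $K_1,K_2$, then $\Pi_Ku_h$ is determined by $\Pi_{K_1}u_h$ and $\Pi_{K_2}u_h$, and
$$\|u_h-\Pi_Ku_h\|_K^2=\sum_{i=1}^2\big(\|u_h-\Pi_{K_i}u_h\|_{K_i}^2+\|\Pi_{K_i}u_h-\Pi_Ku_h\|_{K_i}^2\big).$$
One pass from the leaves to the roots therefore computes (3.1) in $O(N)$ operations.

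## 4. Local estimates on graded meshes

We first bound the error at all scales by $t_h$. We then show that an indicator comparable to $t_h$ can occur only near a comparable approximation error.

### 4.1. Mean oscillation estimates

The following regularity lemma is proved in the appendix.

**Lemma 4.1.** *Let $x\in\overline\Omega$ and $R>0$. Let $\psi\in L^2(\mathbb R^2)^2$ have mean zero and vanish outside $B(x,R)$. If $z\in H_0^2(\Omega)$ solves*
$$(D^2z,D^2v)=(\psi,\nabla v)\qquad\forall v\in H_0^2(\Omega),\tag{4.1}$$
*then $z\in W^{3,1}(\Omega)$ and $\|D^3z\|_{L^1(\Omega)}\lesssim R\|\psi\|_{\mathbb R^2}$.*

**Theorem 4.2.** *For all $x\in\overline\Omega$ and $R>0$,*
$$\inf_{c\in\mathbb R^2}\|\nabla e-c\|_{B(x,R)}\lesssim R\,t_h,\qquad \inf_{q\in\mathbb P_1}\|e-q\|_{B(x,R)}\lesssim R^2t_h .$$

*Proof.* Let $c$ be the mean of $\nabla e$ on $B(x,R)$. Put $\psi=(\nabla e-c)\mathbf 1_{B(x,R)}$ and let $z$ solve (4.1). Then $(\psi,\nabla u)=(f,z)$.

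For $v\in C_0^\infty(\Omega)$ we have $(\psi,\nabla v)=-(\nabla\Delta z,\nabla v)$, and $\nabla\Delta z\in L^1(\Omega)$. This identity extends to $v=u_h$, because $u_h$ is a limit of test functions whose gradients are uniformly bounded and converge almost everywhere. Since $[\partial_nz]=0$ on every edge, elementwise integration by parts gives $(\psi,\nabla u_h)=B_h(u_h,z)$.

Put $\zeta=z-I_hz$. The discrete equation now yields
$$\|\psi\|_{\mathbb R^2}^2=(\psi,\nabla e)=(f,z)-B_h(u_h,z)=(f,\zeta)-B_h(u_h,\zeta).$$
The interpolant is bounded on $W^{3,1}(T)$ and reproduces $\mathbb P_2$, so $\|\zeta\|_{*,T}\lesssim\|D^3z\|_{L^1(T)}$. By Lemmas 2.1 and 4.1,
$$\|\psi\|_{\mathbb R^2}^2\lesssim t_h\|D^3z\|_{L^1(\Omega)}\lesssim t_hR\|\psi\|_{\mathbb R^2}.$$
This is the first bound. The second follows from the Poincaré inequality. ∎

### 4.2. Local energy estimates

Throughout this subsection, $w=u_h-I_hu$.

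**Lemma 4.3.** *Let $v\in S_h^0$, and let $A$ be its support enlarged by two layers of elements. Then $|B_h(w,v)|\lesssim\sigma_h(A)\|v\|_h$.*

*Proof.* We use an enriching operator as in [9, 16]. Let $Jv\in H_0^2(\Omega)$ be the quintic Argyris function whose interior degrees of freedom are the averages of those of $v$, and whose boundary degrees of freedom vanish.

Put $\nu_T=\sum_{T'\subset\omega_T}\|v\|_{h,T'}$. On $\omega_T$, the gradient of $v$ differs from a constant vector by at most $C\nu_T$. That vector may be taken to be zero if $T$ touches $\partial\Omega$. Scaling therefore gives $\|v-Jv\|_{*,T}+\|D^2Jv\|_T\lesssim\nu_T$.

With $\zeta=v-Jv$, equation (2.1) and the discrete equation give
$$B_h(w,v)=(f,\zeta)-B_h(I_hu,\zeta)+(D_h^2(u-I_hu),D^2Jv)-\sum_F\int_F[\partial_nI_hu]\{\partial_n^2Jv\}.$$
Bound the first two terms by Lemma 2.1, (2.3) and (2.4). Bound the last two by (2.4) and an inverse estimate. ∎

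For a fixed point $x\in\overline\Omega$, write
$$\Phi(R)^2=\sum_{T:\ \omega_T\subset B(x,R)}\|w\|_{h,T}^2 .$$

**Lemma 4.4.** *There is $\delta\in(0,\frac12)$ with the following property. Let $x\in T_x\in\mathcal T_h$, $R\ge h_{T_x}/\delta$ and $A=\{y:\delta R<|y-x|<R/\delta\}$. Let $q\in\mathbb P_1$, with $q=0$ unless $B(x,R/\delta)\subset\Omega$. Then $\omega_{T_x}\subset B(x,R)$ and*
$$\Phi(R)\lesssim\sigma_h(B(x,R/\delta))+R^{-1}\|\nabla(w-q)\|_A+R^{-2}\|w-q\|_A .$$

*Proof.* Let $\mathcal S$ consist of those $T$ for which $\omega_T$ meets the ring $\{R\le|y-x|\le2R\}$. By (2.2), $h_T\lesssim R$ for $T\in\mathcal S$. Also by (2.2), we can fix $\delta$ so small that:

- $\omega_{T_x}\subset B(x,R)$;
- $\omega_T\subset A$ for all $T\in\mathcal S$;
- the elements meeting $\overline B(x,2R)$, with three further layers, lie in $B(x,R/\delta)$.

Take a smooth $\chi$ supported in $B(x,2R)$ with $0\le\chi\le1$, $\chi=1$ on $B(x,R)$, $|\nabla\chi|^2\lesssim R^{-2}\chi$ and $|D^2\chi|\lesssim R^{-2}$. The square of a standard cutoff will do. Put
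$$\tilde w=w-q,\qquad v_1=I_h(\chi\tilde w),\qquad v_2=I_h(\chi^2\tilde w),\qquad m_T=R^{-1}\|\nabla\tilde w\|_{\omega_T}+R^{-2}\|\tilde w\|_{\omega_T}.$$
Both $v_1$ and $v_2$ belong to $S_h^0$. For each $T$ choose a vertex $x_T$, taking it on $\partial\Omega$ if $T$ has a boundary edge. Set $\chi_T=\chi(x_T)$.

We first prove a multiplier estimate for $T\in\mathcal S$. Suppose that $g(x_T)=0$ and $R|\nabla g|+R^2|D^2g|\lesssim a$ on the convex hull of $\omega_T$. Then
$$\|I_h(g\tilde w)\|_{h,T}\lesssim a\,m_T.\tag{4.2}$$
Indeed, on $\omega_T$ the product $g\tilde w$ differs from the affine function $\tilde w(x_T)\nabla g(x_T)\cdot(y-x_T)$ by at most
$$Cah_T^2\big(R^{-1}\|\nabla\tilde w\|_{L^\infty(\omega_T)}+R^{-2}\|\tilde w\|_{L^\infty(\omega_T)}\big)\lesssim a\,h_Tm_T .$$
If $T$ has no boundary edge, this affine function has zero $\|\cdot\|_{h,T}$ seminorm. If $T$ has a boundary edge, then $q=0$ and $\tilde w(x_T)=0$, so the affine function vanishes. An inverse estimate gives (4.2).

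Apply (4.2) to $g=\chi-\chi_T$ with $a=1$, and to $g=\chi(\chi-\chi_T)$ with $a=\chi_T+h_T/R$. We obtain
$$\|v_1-\chi_T\tilde w\|_{h,T}\lesssim m_T,\qquad \|v_2-\chi_Tv_1\|_{h,T}\lesssim(\chi_T+h_T/R)\,m_T.\tag{4.3}$$
For $T\notin\mathcal S$, both left-hand sides vanish.

Write $B_h=\sum_Tb_T$, sharing each interior edge term equally between its two elements. Then $|b_T(v,v')|\lesssim\|v\|_{h,T}\|v'\|_{h,T}$ on $S_h$, and
$$b_T(v_1,v_1)-b_T(\tilde w,v_2)=b_T(v_1-\chi_T\tilde w,v_1)+b_T(\tilde w,\chi_Tv_1-v_2).$$
For $T\in\mathcal S$, (4.3) gives $\chi_T\|\tilde w\|_{h,T}\lesssim\|v_1\|_{h,T}+m_T$, and an inverse estimate gives $(h_T/R)\|\tilde w\|_{h,T}\lesssim m_T$. The displayed difference is therefore at most $Cm_T(\|v_1\|_{h,T}+m_T)$.

Let $m^2=\sum_{T\in\mathcal S}m_T^2$. We have $\|v_2\|_h\lesssim\|v_1\|_h+m$. The condition on $q$ also gives $B_h(q,v_2)=0$. By coercivity and Lemma 4.3,
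$$\|v_1\|_h^2\lesssim\big(\sigma_h(B(x,R/\delta))+m\big)\big(\|v_1\|_h+m\big).$$
Hence $\|v_1\|_h\lesssim\sigma_h(B(x,R/\delta))+m$. Finally, $\|v_1\|_{h,T}=\|w\|_{h,T}$ whenever $\omega_T\subset B(x,R)$. ∎

**Theorem 4.5.** *For each $\varepsilon\in(0,1)$ there is $M=M(\varepsilon)$ such that*
$$\eta_T\le\varepsilon t_h+C\sigma_h(B(x,Mh_T))\qquad\forall T\in\mathcal T_h,\ x\in T .$$

*Proof.* Take $\delta$ from Lemma 4.4 and the corresponding $\Lambda$ from Lemma A.1. Put
$$R_j=\Gamma^jh_T/\delta,\qquad A_j=\{y:\delta R_j<|y-x|<\Lambda R_j\}.$$
By (2.2), we can fix $\Gamma$ so large that $\omega_{T'}\subset B(x,\delta R_{j+1})$ for every $T'$ meeting $B(x,\Lambda R_j)$. Let $n\ge1$ be an integer and put $\sigma=\sigma_h(B(x,R_{n+2}))$.

Set $R=R_{n+1}$ and $B=B(x,\Lambda R)$. Since $w=(u-I_hu)-e$, Theorem 4.2 and (2.4) give a vector $c$ with $\|\nabla w-c\|_B\lesssim R(t_h+\sigma)$. If $B(x,R/\delta)\not\subset\Omega$, then $w$ vanishes on a fixed fraction of $B$ by Lemma A.1(a), so we may take $c=0$. In either case the Poincaré inequality gives a polynomial $q$, admissible in Lemma 4.4, with
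$$R^{-1}\|\nabla(w-q)\|_B+R^{-2}\|w-q\|_B\lesssim t_h+\sigma .$$
Thus $\Phi(R_{n+1})\lesssim t_h+\sigma$.

The families $\mathcal T_h(A_1),\dots,\mathcal T_h(A_n)$ are disjoint, and all their elements contribute to $\Phi(R_{n+1})$. So for some $j\le n$,
$$\sum_{T'\in\mathcal T_h(A_j)}\|w\|_{h,T'}^2\lesssim n^{-1}(t_h+\sigma)^2 .$$
Apply Lemma 4.4 with radius $R_j$ and with $q$ from Lemma A.1(b). This gives
$$\|w\|_{h,T}\le\Phi(R_j)\lesssim\sigma+n^{-1/2}t_h .$$
By (2.3) and (2.4), $\eta_T\lesssim\sigma+n^{-1/2}t_h$, with a constant independent of $n$. Choose $n$ large and set $M=\Gamma^{n+2}/\delta$. ∎

## 5. Superconvergence analysis

### 5.1. Arbitrary shape regular meshes

For $j\ge2$ and $\tau>0$, let
$$n_j(\tau)=\#\{K\in\mathbb K:E_j(K)>\tau\}.$$
This number is finite by (A.1). The coarsest partition of $\Omega$ into triangles of $\mathbb K$ with $E_j(K)\le\tau$ has $\#\mathcal T_0+n_j(\tau)$ members.

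**Theorem 5.1.** *There are $\Theta_0,c_0>0$ such that the following holds for every $f\in L^2(\Omega)$, every $\mathcal T_h$ and every positive $\beta\ge\Theta_0t_h$. The set $\mathcal P$ is a finite partition of $\Omega$. If $K\in\mathbb K$ and $E_r(K)\le c_0\beta$, then*
$$\|H_h^\beta u_h-D^2\Pi_Ku\|_{L^\infty(K)}\lesssim\beta/h_K,\qquad \|D^2u-H_h^\beta u_h\|_K\lesssim\beta.\tag{5.1}$$
*Consequently,*
$$\|D^2u-H_h^\beta u_h\|_\Omega^2\lesssim\beta^2\big(\#\mathcal T_0+n_r(c_0\beta)\big).\tag{5.2}$$

*Proof.* For $K'\subseteq K$, Theorem 4.2 and the Poincaré inequality give
$$d_{K'}(u_h)\le d_{K'}(e)+d_{K'}(u)\le C_1t_h+C_2E_r(K).$$
Set $\Theta_0=2C_1$ and $c_0=1/(2C_2)$. Then every $K$ with $E_r(K)\le c_0\beta$ is accepted. Finitely many such triangles cover $\Omega$, so $\mathcal P$ is a finite partition.

Fix such a $K$. Let $K_0\supset K_1\supset\dots\supset K_m=K$ be the chain of successive bisections with $K_0\in\mathcal P$. On $K_{i+1}$ we have
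$$\Pi_{K_{i+1}}u_h-\Pi_{K_i}u_h=\Pi_{K_{i+1}}(u_h-\Pi_{K_i}u_h).$$
Because $K_0$ is accepted, this polynomial has $L^2(K_{i+1})$ norm at most $\beta h_{K_i}^2$. By an inverse estimate, its Hessian is at most $C\beta/h_{K_i}$ on $K_{i+1}$. The sum over $i$ is geometric, so
$$\|H_h^\beta u_h-D^2\Pi_Ku_h\|_{L^\infty(K)}\lesssim\beta/h_K .$$

For every $q\in\mathbb P_1$ we have $D^2\Pi_Ke=D^2\Pi_K(e-q)$. Theorem 4.2 thus gives $\|D^2\Pi_Ke\|_{L^\infty(K)}\lesssim t_h/h_K$, which proves the first bound in (5.1). The second follows from $\|D^2(u-\Pi_Ku)\|_K\lesssim E_r(K)$. To obtain (5.2), sum its square over the coarsest partition with $E_r(K)\le c_0\beta$. ∎

There is also a pointwise consequence. Let $\Omega_0\subset\overline\Omega$ be compact, let $u\in W^{r+1,\infty}$ in a neighborhood of $\Omega_0$ relative to $\Omega$, and let $\beta\lesssim1$. Cover $\Omega_0$ by triangles $K\in\mathbb K$ with $h_K\approx c\beta^{1/r}$, where $c$ is small. Then $E_r(K)\le c_0\beta$ and $\|D^2(u-\Pi_Ku)\|_{L^\infty(K)}\lesssim h_K^{r-1}$. Hence (5.1) gives, with a constant depending on $u$ and $\Omega_0$,
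$$\|D^2u-H_h^\beta u_h\|_{L^\infty(\Omega_0)}\lesssim\beta^{1-1/r}.\tag{5.3}$$

**Corollary 5.2.** *Let $u\in W^{r+1,\infty}(\Omega)$, $h=\max_Th_T$, and $\beta=\Theta t_h>0$ with fixed $\Theta\ge\Theta_0$. Then $\|D^2u-H_h^\beta u_h\|_{L^\infty(\Omega)}\lesssim h^{k-k/r}$, with a constant depending on $u$ and $\Theta$.*

*Proof.* Here $\sigma_T^2\lesssim h^{2k-2}|T|$. Theorem 4.5 with $\varepsilon=\frac12$, applied where $\eta_T=t_h$, gives $t_h\lesssim h^k$. Now use (5.3). ∎

For $k=2$ and $r\ge5$, this exceeds the interior maximum norm order $h^{3/2}$ obtained in [10] on translation invariant meshes.

### 5.2. The adaptive C0IP method

Fix $\mu\in(0,1]$. Starting from $\mathcal T_0$, repeat the following steps for $\ell=0,1,\dots$

1. Compute the C0IP solution $u_\ell$ on $\mathcal T_\ell$, its indicators $\eta_T$, and their maximum $t_\ell$.
2. Mark a nonempty set $\mathcal M_\ell\subseteq\{T\in\mathcal T_\ell:\eta_T\ge\mu t_\ell\}$.
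3. Bisect the marked elements and restore conformity to obtain $\mathcal T_{\ell+1}$.

Marking the whole set in step 2 is the classical maximum strategy. Put $N_\ell=\#\mathcal T_\ell$. We use two properties of newest vertex bisection [5, 25]:

- **(B1)** $N_\ell-N_0\lesssim\sum_{i<\ell}\#\mathcal M_i$.
- **(B2)** Each $T\in\mathcal T_\ell\setminus\mathcal T_0$ is created while refining some $T'\in\mathcal M_i$, $i<\ell$, with $h_{T'}+\operatorname{dist}(T,T')\lesssim h_T$.

The recovery does not influence the loop. Fix $\Theta\ge\Theta_0$ and put $\tau_\ell=\min_{i\le\ell}t_i$. If $t_\ell=\tau_\ell$, let $H_\ell$ be the recovered Hessian of $u_\ell$ with $\beta=\Theta t_\ell$. Otherwise keep $H_\ell=H_{\ell-1}$. In particular, if the loop is stopped as soon as $t_\ell$ falls below a tolerance, then $H_\ell$ is computed from the final solution alone.

The global and local effectivity indices are
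$$\kappa_\ell=\frac{\|H_\ell-D_h^2u_\ell\|_\Omega}{\|D^2u-D_h^2u_\ell\|_\Omega},\qquad \kappa_{\ell,T}=\frac{\|H_\ell-D^2u_\ell\|_T}{\|D^2u-D^2u_\ell\|_T}.$$

Write $s_j=\max\{j-3,0\}$. The next two lemmas concern approximation only and are proved in the appendix.

**Lemma 5.3.** *For $j\ge2$ and $\tau>0$,*
$$n_j(\tau)\lesssim\big(\|f\|_{H^{s_j}(\Omega)}/\tau\big)^{2/j},\qquad \#\{K\in\mathbb K:\sigma_K>\tau\}\lesssim\big(\|f\|_{H^{s_k}(\Omega)}/\tau\big)^{2/k}.$$
*If $f\in H^{s_k}(\Omega)$, then $n_r(\tau)=o(\tau^{-2/k})$ as $\tau\to0$.*

**Lemma 5.4.** *Let $u\in H^{k+1}_{\rm loc}(\Omega)\setminus\mathbb P_k$. There is $c_u>0$ such that $\sum_TE_k(T)^2\ge c_uN^{1-k}$ on every shape regular triangulation with a sufficiently large number $N$ of elements.*

From now on we assume
$$f\in H^{s_k}(\Omega),\qquad u\notin\mathbb P_k,\tag{5.4}$$
and constants may also depend on $f$, $\mu$ and $\Theta$. For $k=2,3$, condition (5.4) says only that $0\ne f\in L^2(\Omega)$. It implies $u\in H^{k+1}_{\rm loc}(\Omega)$, so $u$ is not piecewise $\mathbb P_k$ on any mesh. Hence $t_\ell>0$ by Theorem 4.2.

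**Lemma 5.5.** *For each $T\in\mathcal M_i$ there is $K\in\mathbb K$ with*
$$h_K\approx h_T,\qquad \operatorname{dist}(K,T)\lesssim h_T,\qquad \sigma_K\gtrsim t_i.\tag{5.5}$$
*Moreover, $N_\ell\to\infty$ and $\tau_\ell\lesssim N_\ell^{-k/2}$.*

*Proof.* Theorem 4.5 with $\varepsilon=\mu/2$ gives $\sigma_h(B)\gtrsim t_i$, where $B=B(x,Mh_T)$ and $x\in T$. By (2.2), the elements meeting $B$ have size at most $Ch_T$. Replace each one whose generation exceeds that of $T$ by its ancestor in the generation of $T$.

This leaves a bounded number of triangles $K\in\mathbb K$, all meeting $B$ and satisfying $h_K\approx h_T$. Their values $\sigma_K^2$ sum to at least $\sigma_h(B)^2$. One of them therefore satisfies (5.5).

A triangle is marked at most once, and a given $K$ satisfies the first two relations in (5.5) for only boundedly many $T\in\mathbb K$. By (B1) and Lemma 5.3,
$$\ell\le N_\ell-N_0\lesssim\#\{K\in\mathbb K:\sigma_K>c\tau_\ell\}\lesssim\tau_\ell^{-2/k}.\qquad∎$$

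We can now prove the main result.

**Theorem 5.6.** *Let $\Omega$ be any Lipschitz polygon, $r>k\ge2$, $\mu\in(0,1]$ and $\Theta\ge\Theta_0$. Assume (5.4) and put $h_\ell=N_\ell^{-1/2}$. The following statements hold as $\ell\to\infty$.*

*(i) The recovered Hessian superconverges and the estimator is asymptotically exact:*
$$\|D^2u-D_h^2u_\ell\|_\Omega\gtrsim h_\ell^{k-1},\qquad \|D^2u-H_\ell\|_\Omega=o(h_\ell^{k-1}),\qquad \kappa_\ell\to1 .$$

*(ii) If $f\in H^{r-3}(\Omega)$, then*
$$\|D^2u-H_\ell\|_\Omega\lesssim h_\ell^{k-k/r},\qquad |\kappa_\ell-1|\lesssim h_\ell^{1-k/r}.$$

*(iii) Let $f\in C^\infty(\overline\Omega)$ and let $\Omega_0\subset\overline\Omega\setminus\mathcal V$ be compact. Then, with constants depending also on $\Omega_0$,*
$$\|D^2u-H_\ell\|_{L^\infty(\Omega_0)}\lesssim h_\ell^{k-k/r}.$$
*If $D^{k+1}u$ vanishes nowhere on $\Omega_0$, then $|\kappa_{\ell,T}-1|\lesssim h_\ell^{1-k/r}$ for every $T\in\mathcal T_\ell$ contained in $\Omega_0$.*

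*Proof.* By construction, $H_\ell$ is the recovered Hessian of an iterate whose largest indicator is $\tau_\ell$, with $\beta=\Theta\tau_\ell$. Lemma 5.5 gives $\tau_\ell\lesssim h_\ell^k\to0$.

(i) The lower bound is Lemma 5.4. By (5.2) and Lemma 5.3,
$$\|D^2u-H_\ell\|_\Omega^2\lesssim\tau_\ell^2\big(N_0+n_r(c_0\Theta\tau_\ell)\big)=o\big(\tau_\ell^{2-2/k}\big)=o\big(h_\ell^{2k-2}\big).$$
The triangle inequality gives
$$|\kappa_\ell-1|\le\frac{\|D^2u-H_\ell\|_\Omega}{\|D^2u-D_h^2u_\ell\|_\Omega}\to0 .$$

(ii) Now $n_r(c_0\Theta\tau_\ell)\lesssim\tau_\ell^{-2/r}$. The same argument gives $\|D^2u-H_\ell\|_\Omega\lesssim\tau_\ell^{1-1/r}\lesssim h_\ell^{k-k/r}$, and the bound for $\kappa_\ell$ follows.

(iii) By (A.2), $u$ is smooth up to the boundary near $\Omega_0$. Thus (5.3) gives
$$\|D^2u-H_\ell\|_{L^\infty(\Omega_0)}\lesssim\tau_\ell^{1-1/r},$$
which is the first claim.

Let $T\in\mathcal T_\ell$ lie in $\Omega_0$. We claim that $h_T^k\gtrsim\tau_\ell$. This is clear if $h_T$ exceeds a small fixed constant. Otherwise (B2) and (5.5) give $K\in\mathbb K$ with $h_K+\operatorname{dist}(K,T)\lesssim h_T$ and $\sigma_K\gtrsim\tau_\ell$. Since $u$ and $f$ are smooth there, $\sigma_K\lesssim h_T^k$, and the claim follows.

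By compactness of $\Omega_0$, the element $T$ contains a square of side $\gtrsim h_T$ on which some derivative of $u$ of order $k+1$ has one sign and modulus $\gtrsim1$. Inequality (A.4) then gives $\|D^2(u-u_\ell)\|_T\ge E_k(T)\gtrsim h_T^k$. Therefore
$$|\kappa_{\ell,T}-1|\lesssim\frac{h_T\,\tau_\ell^{1-1/r}}{h_T^k}\lesssim\tau_\ell^{1/k-1/r}\lesssim h_\ell^{1-k/r}.\qquad∎$$

**Remark 5.7 (the limiting order).** As $r$ grows, the order in (ii) tends to $k$. A corner singularity prevents any higher order. Suppose that for a corner $a$, an exponent $0<\alpha\le2$ and a degree $m$,
$$\|D^2u\|_{B(a,s)}\lesssim s^\alpha,\qquad \inf_{P\in\mathbb P_m^{2\times2}}\|D^2u-P\|_T\gtrsim h_T^\alpha$$
for all $s>0$ and all $T\in\mathbb K$ with vertex $a$. As in the proof of (iii), an element $T\in\mathcal T_\ell$ at $a$ satisfies $h_T^\alpha\gtrsim\tau_\ell$. Reliability (2.3) and Lemma 5.4, applied to the iterate attaining $\tau_\ell$, give $\tau_\ell\gtrsim h_\ell^k$. Hence every matrix field of elementwise degree $m$ has error $\gtrsim h_\ell^k$, however it is computed.

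**Remark 5.8 (other meshes).** Assume (5.4) and $f\in H^{r-3}(\Omega)$. Take any shape regular meshes with $N\to\infty$ elements, and let $\beta=\Theta t_h$. By (5.2) and Lemmas 5.3 and 5.4, the estimator is asymptotically exact whenever
$$t_h^{1-1/r}=o\big(N^{-(k-1)/2}\big).$$
This condition involves only computed quantities. It applies to Dörfler marking, but we do not prove that Dörfler marking enforces it.

**Remark 5.9 (the threshold).** The constants in Theorem 5.1 do not depend on $\beta$. The choice $\beta=t_\ell\ln(2+N_\ell)$ therefore needs no knowledge of $\Theta_0$. It preserves (ii) and (iii) up to a logarithmic factor.

## 6. Gradient recovery for the Poisson equation

Let $u\in H_0^1(\Omega)$ solve $-\Delta u=f$. Let $u_h\in S_h^0$ be the Galerkin solution of degree $k\ge1$, with the usual indicators [27]
$$\eta_T^2=h_T^2\|f+\Delta u_h\|_T^2+\sum_{F\subset\partial T,\ F\not\subset\partial\Omega}|F|\,\|[\partial_nu_h]\|_F^2 .$$
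In Section 3, use the misfit $d_K(v)=h_K^{-1}\|v-\Pi_Kv\|_K$ and return $\nabla\Pi_Ku_h$ on each patch. Run the algorithm of Section 5.2 and denote the recovered gradient by $G_\ell$.

**Theorem 6.1.** *Let $r>k\ge1$, $\mu\in(0,1]$, and let $\Theta$ be large enough. If $f\in H^{k-1}(\Omega)$ and $u\notin\mathbb P_k$, then*
$$\frac{\|G_\ell-\nabla u_\ell\|_\Omega}{\|\nabla u-\nabla u_\ell\|_\Omega}\to1 .$$
*If $f\in H^{r-1}(\Omega)$, then also $\|\nabla u-G_\ell\|_\Omega\lesssim h_\ell^{(k+1)r/(r+1)}$, where $h_\ell=N_\ell^{-1/2}$.*

For linear elements, the first statement applies to every nonzero $L^2$ load.

*Proof.* We repeat the argument with one derivative fewer. Set
$$E_j(K)=\inf_{p\in\mathbb P_j}\|\nabla(u-p)\|_K,\qquad \operatorname{osc}_K=h_K\inf_{p\in\mathbb P_k}\|f-p\|_K,\qquad \|v\|_{h,T}=\|\nabla v\|_{\omega_T},$$
and take all polynomials $q$ to be constants. Then (2.3) is classical [27].

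*Mean oscillation.* Lemma A.1(b) becomes the usual Poincaré inequality. The proofs of Lemmas A.2 and 4.1 apply to $-\Delta z=\psi$, with $\nabla z$ in place of $D^2z$ and with local $H^2$ regularity in place of (A.3). For scalar $\psi$ of mean zero supported in $B(x,R)$, they give $\|D^2z\|_{L^1(\Omega)}\lesssim R\|\psi\|_{\mathbb R^2}$. Since $W^{2,1}(\Omega)\subset C(\overline\Omega)$, we may put $\zeta=z-I_hz$. Then
$$(\psi,e)=(f,\zeta)-(\nabla u_h,\nabla\zeta)\lesssim\sum_T\eta_Th_T^{-1}\big(\|\zeta\|_T+\|\zeta\|_{L^1(\partial T)}\big)\lesssim t_h\|D^2z\|_{L^1(\Omega)}.$$
Hence $\inf_c\|e-c\|_{B(x,R)}\lesssim Rt_h$, and Theorem 5.1 follows for gradients with the same proof.

*Local energy estimates.* Replace $I_hu$ by the function $u_I\in S_h^0$ obtained by nodal averaging of the elementwise best approximations with the same mean as $u$. As in [26], it satisfies
$$h_T^{-1}\|u-u_I\|_T+\|\nabla(u-u_I)\|_T\lesssim\sum_{T'\subset\omega_T}E_k(T').$$
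Lemma 4.3 now follows from Galerkin orthogonality. With $m_T=R^{-1}\|\tilde w\|_{\omega_T}$, estimate (4.2) follows from $|g|\lesssim ah_T/R$ and an inverse estimate. The remaining steps of Lemma 4.4 and Theorem 4.5 are unchanged.

*Counting.* In the proof of Lemma 5.3, local regularity gives $\|D^{j+1}u\|_{\Omega_\varrho}\lesssim\varrho^{\lambda-j}\|f\|_{H^{j-1}(\Omega)}$. The squared errors in one generation then sum to at most $Cy^{2j}\varrho^{2\lambda}\|f\|_{H^{j-1}(\Omega)}^2$. So that lemma holds with $s_j=j-1$ and with the exponents $2/(j+1)$ and $2/(k+1)$. In (A.4) we integrate by parts $k$ times, and Lemma 5.4 becomes $\sum_TE_k(T)^2\gtrsim N^{-k}$.

Lemma 5.5 now gives $\tau_\ell\lesssim h_\ell^{k+1}$. By (5.2),
$$\|\nabla u-G_\ell\|_\Omega=o\big(\tau_\ell^{k/(k+1)}\big)=o(h_\ell^k),$$
while $\|\nabla(u-u_\ell)\|_\Omega\gtrsim h_\ell^k$. If $f\in H^{r-1}(\Omega)$, then (5.2) gives $\|\nabla u-G_\ell\|_\Omega\lesssim\tau_\ell^{r/(r+1)}$. ∎

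## 7. Conclusion

On every shape regular mesh, the largest residual indicator bounds the scaled error on patches of all sizes. A least-squares recovery that uses this number to select its patches superconverges without cancellation from mesh symmetry. Maximum marking reduces the number fast enough to make the recovery estimator asymptotically exact, including for singular solutions. An explicit value of $\Theta_0$, the case of Dörfler marking, and three space dimensions are not addressed here.

## Appendix A. Auxiliary estimates and the proofs of Lemmas 4.1, 5.3 and 5.4

**Lemma A.1.** *Given $\delta\in(0,\frac12]$, there is $\Lambda>1/\delta$ with the following properties. Let $x\in\overline\Omega$, $R>0$ and $A=\{y:\delta R<|y-x|<\Lambda R\}$.*

*(a) If $B(x,R/\delta)\not\subset\Omega$, then $|A\setminus\Omega|\gtrsim R^2$.*

*(b) For $w\in H_0^2(\Omega)$ there is $q\in\mathbb P_1$, with $q=0$ unless $B(x,R/\delta)\subset\Omega$, such that*
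$$R^{-1}\|\nabla(w-q)\|_A+R^{-2}\|w-q\|_A\lesssim\|D^2w\|_A .$$
*The same holds for $w\in S_h^0$ with $\big(\sum_{T\in\mathcal T_h(A)}\|w\|_{h,T}^2\big)^{1/2}$ on the right, provided $x$ lies in an element of size at most $R$.*

*Proof.* (a) Put $s=R/\delta$. The disc $B(x,s)$ contains a boundary point $y$. For small $s$, take the part of an exterior cone at $y$ between distances $2s$ and $4s$ from $y$. It lies in $A$ if $\Lambda\ge5/\delta$. For the remaining $s$, enlarge $\Lambda$ so that $\Lambda R\ge2\operatorname{diam}\Omega+2R$.

(b) In the plane, $\|g-\bar g\|_A\lesssim|Dg|(A)$ for $g\in BV(A)$, where $\bar g$ is the mean of $g$. The mean may be dropped if $g$ vanishes on a fixed fraction of $A$. Apply this to $g=\nabla w$, and then apply the usual Poincaré inequality to $w-q$. In the first case, $|D\nabla w|(A)\lesssim R\|D^2w\|_A$. In the second,
$$|D\nabla w|(A)\lesssim\sum_{T\in\mathcal T_h(A)}h_T\|w\|_{h,T},$$
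and $\sum_{T\in\mathcal T_h(A)}h_T^2\lesssim R^2$ by (2.2). ∎

**Lemma A.2.** *There is $\lambda\in(0,1)$ with the following property. Let $x\in\overline\Omega$ and $\psi\in L^2(\mathbb R^2)^2$. Suppose $z\in H_0^2(\Omega)$ satisfies $(D^2z,D^2v)=(\psi,\nabla v)$ for all $v\in H_0^2(\Omega)$ supported in $B(x,R)$. Then*
$$\|D^2z\|_{B(x,s)}\lesssim(s/R)^\lambda\big(\|D^2z\|_{B(x,R)}+R\|\psi\|_{B(x,R)}\big),\qquad 0<s\le R .$$

*Proof.* Put $\phi(s)=\|D^2z\|_{B(x,s)}$. Take $\Lambda$ from Lemma A.1 with $\delta=\frac12$, and let $\Lambda s\le R$. Test with $\chi(z-q)$, where $\chi$ is a cutoff between $B(x,s)$ and $B(x,2s)$ and $q$ comes from Lemma A.1(b). This gives
$$\phi(s/2)^2\le C\big(\phi(\Lambda s)^2-\phi(s/2)^2\big)+Cs\|\psi\|_{B(x,R)}\phi(\Lambda s).$$
Add $C\phi(s/2)^2$ to both sides and use Young's inequality. For some $\vartheta<1$ we obtain
$$\phi(s/2)^2\le\vartheta\,\phi(\Lambda s)^2+Cs^2\|\psi\|_{B(x,R)}^2 .$$
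Iteration gives the claim. ∎

Every $f\in L^2(\Omega)$ equals $-\operatorname{div}\psi$ for some $\psi$ with $\|\psi\|_\Omega\lesssim\|f\|_\Omega$. Therefore
$$\|D^2u\|_{B(x,s)}\lesssim s^\lambda\|f\|_\Omega\qquad\forall x\in\overline\Omega,\ s>0.\tag{A.1}$$

Away from the corners we use the classical interior and flat-boundary estimates [1, 2]. There is $c_\Omega>0$ such that, for $y\in\overline\Omega$ and $s\le c_\Omega\rho(y)$, the disc $B(y,2s)$ meets at most one side of $\Omega$. Write $\Omega(y,s)=\Omega\cap B(y,s)$. For such $s$ and for $m\ge3$,
$$\|D^mu\|_{\Omega(y,s)}\lesssim s^{2-m}\|D^2u\|_{\Omega(y,2s)}+\sum_{i\le\max\{m-4,0\}}s^{i+4-m}\|D^if\|_{\Omega(y,2s)},\tag{A.2}$$
and the solution of (4.1) satisfies
$$\|D^3z\|_{\Omega(y,s)}\lesssim s^{-1}\|D^2z\|_{\Omega(y,2s)}+\|\psi\|_{\Omega(y,2s)}.\tag{A.3}$$
The lower order terms have been removed by subtracting an affine function or by using the boundary condition.

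*Proof of Lemma 4.1.* Normalize $R\|\psi\|_{\mathbb R^2}=1$. Since $\psi$ has mean zero, $|(\psi,\nabla v)|\lesssim\|D^2v\|_{B(x,R)}$ for all $v\in H_0^2(\Omega)$. In particular, $\|D^2z\|_\Omega\lesssim1$.

We first prove decay away from $x$. Let $s\ge R$ and $\Psi=D^2z\,\mathbf 1_{\Omega\setminus B(x,s)}$. Let $\tilde z\in H_0^2(\Omega)$ solve $(D^2\tilde z,D^2v)=(\Psi,D^2v)$ for all $v\in H_0^2(\Omega)$. Then $\tilde z$ satisfies the homogeneous equation in $B(x,s)$, so Lemma A.2 gives
$$\|\Psi\|_\Omega^2=(D^2\tilde z,D^2z)=(\psi,\nabla\tilde z)\lesssim\|D^2\tilde z\|_{B(x,R)}\lesssim(R/s)^\lambda\|\Psi\|_\Omega .$$
Thus $\|D^2z\|_{\Omega\setminus B(x,s)}\lesssim(R/s)^\lambda$.

Next we claim that for all $y\in\overline\Omega$ and $s>0$,
$$\|D^3z\|_{L^1(\Omega(y,s))}\lesssim Z:=\|D^2z\|_{B(y,2s)}+s\|\psi\|_{B(y,2s)}.$$
Cover $\Omega(y,s)$ by discs with centers $y_i\in\Omega(y,s)$ and radii $\varrho_i=\min\{s/2,c_\Omega\rho(y_i)\}$. There are finitely many corners, so we need only boundedly many discs of each dyadic size. By the Cauchy–Schwarz inequality, (A.3), and Lemma A.2 on $B(y_i,s)$,
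$$\|D^3z\|_{L^1(\Omega(y_i,\varrho_i))}\lesssim\|D^2z\|_{B(y_i,2\varrho_i)}+\varrho_i\|\psi\|_{B(y_i,2\varrho_i)}\lesssim(\varrho_i/s)^\lambda Z .$$
Summing over $i$ proves the claim.

The claim bounds the contribution of $B(x,4R)$ by a constant. For $j\ge2$, cover the part of $\Omega$ in the ring $\{2^jR\le|y-x|\le2^{j+1}R\}$ by boundedly many discs of radius $2^{j-2}R$ centered in that part. Their doubles avoid $B(x,2^{j-1}R)$, which contains the support of $\psi$. By the decay estimate, this ring contributes at most $C2^{-j\lambda}$. Summing over $j$ completes the proof. ∎

*Proof of Lemma 5.3.* Normalize $\|f\|_{H^{s_j}(\Omega)}=1$. By (A.1), $E_j(K)\lesssim h_K^\lambda$. Each generation has only boundedly many triangles with $\operatorname{diam}K\ge\operatorname{dist}(K,\mathcal V)$. These contribute nothing for large $\tau$, and otherwise at most $C(1+|\ln\tau|)\lesssim\tau^{-2/j}$.

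Every other triangle lies in a set $\Omega_\varrho=\{x\in\overline\Omega:\varrho\le\rho(x)\le4\varrho\}$ with dyadic $\varrho\lesssim1$. By (A.1) and (A.2),
$$\|D^{j+1}u\|_{\Omega_\varrho}\lesssim\varrho^{1-j+\lambda}.$$
Consider the triangles in $\Omega_\varrho$ of one generation, and write their size as $h_K\approx y\varrho$. There are at most $Cy^{-2}$ of them. By the Bramble–Hilbert lemma, $\sum_KE_j(K)^2\lesssim y^{2j-2}\varrho^{2\lambda}$. The number with $E_j(K)>\tau$ is therefore at most
$$C\min\{y^{-2},\ y^{2j-2}\varrho^{2\lambda}\tau^{-2}\}.$$
Summing over the generations gives $C(\varrho^\lambda/\tau)^{2/j}$. Summing over $\varrho$ gives $C\tau^{-2/j}$.

For the oscillation, normalize $\|f\|_{H^{s_k}(\Omega)}=1$. A generation of size $y$ has at most $Cy^{-2}$ members, and $\sum_K\operatorname{osc}_K^2\lesssim y^{4+2s_k}\lesssim y^{2k-2}$. The same summation gives the bound for $\sigma_K$.

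Finally, write $f=f_1+f_2$ with $f_1\in C^\infty(\overline\Omega)$ and $\|f_2\|_{H^{s_k}(\Omega)}\le\varepsilon$. The quantity $E_r$ is subadditive in the solution, and $E_r\le E_k$. Hence
$$n_r(\tau)\le C(f_1)\tau^{-2/r}+C(\varepsilon/\tau)^{2/k}.$$
Since $r>k$ and $\varepsilon$ is arbitrary, $n_r(\tau)=o(\tau^{-2/k})$. ∎

*Proof of Lemma 5.4.* Fix $b\in C_0^\infty((0,1)^2)$ with $b\ge0$ and $\int b=1$. For a square $Q$ of side $\varepsilon$, let $b_Q$ be the copy of $b$ translated and dilated to $Q$. Let $g=\partial^\alpha u$ with $|\alpha|=k+1$, and put $g_Q=\varepsilon^{-2}\int_Qg\,b_Q$. Integrating by parts $k-1$ times gives
$$\varepsilon|g_Q|\lesssim\varepsilon^{1-k}\|D^2(u-p)\|_Q\qquad\forall p\in\mathbb P_k.\tag{A.4}$$

Choose $\alpha$ and a square $Q_0\subset\subset\Omega$ with $\|g\|_{Q_0}>0$. Divide $Q_0$ into equal squares of side $\varepsilon\approx\vartheta N^{-1/2}$, where $\vartheta\in(0,1)$. The squares not contained in a single element have total area at most
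$$C\sum_T(\varepsilon h_T+\varepsilon^2)\lesssim\varepsilon N^{1/2}+\varepsilon^2N\lesssim\vartheta .$$
Fix $\vartheta$ so small that the $L^2$ norm of $g$ on any subset of $Q_0$ of this area is at most $\frac12\|g\|_{Q_0}$.

As $N\to\infty$, the step function with values $g_Q$ converges to $g$ in $L^2(Q_0)$. For large $N$, the remaining squares therefore satisfy
$$\sum_Q\varepsilon^2g_Q^2\ge\tfrac1{16}\|g\|_{Q_0}^2 .$$
On each such $Q\subset T$, use (A.4) with the polynomial attaining $E_k(T)$. Squaring and summing gives
$$\sum_TE_k(T)^2\gtrsim\varepsilon^{2k-2}\|g\|_{Q_0}^2,$$
which is the assertion. ∎
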